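\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, hmargin=3cm, vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\C\textup{P}}
\newcommand{\Sph}{\mathbb{S}^{2d+1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\textup{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lochom}{\textup{C}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of the Ginzburg--G\"urel theorem]
{A short proof of the Ginzburg--G\"urel theorem on periodic points in $\CP^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

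\begin{abstract}
Ginzburg and G\"urel proved that a Hamiltonian diffeomorphism of $\CP^d$ has
infinitely many periodic points if one of its fixed points is isolated as an
invariant set and stays homologically visible under iteration. We give a short
finite-dimensional proof that needs no Maslov index, no quantum product and no
min-max. It consists in restricting a generating function to the unit sphere
of its main variable and looking at the action of the fundamental class of
this sphere.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $d\geq 1$ and $\CP^d$ carries the Fubini--Study form, whose
pull-back to the unit sphere $\Sph\subset\C^{d+1}$ is the restriction of the
standard symplectic form. A Hamiltonian diffeomorphism of $\CP^d$ has no fewer
than $d+1$ fixed points \cite{For85}. A generic diagonal unitary matrix shows
that there may be only $d+1$ periodic points altogether; such maps are known
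as \emph{pseudo-rotations}. One therefore looks for conditions that force
infinitely many periodic points. An excess of fixed points, counted
homologically, is one such condition \cite{She22} (see also \cite{AllHZ}).
This paper is about another one, which involves a single fixed point.

A fixed point $x$ of $\varphi$ is \emph{isolated as an invariant set} if some
neighborhood of $x$ contains no full orbit $\{\varphi^l(p)\}_{l\in\Z}$ other
than $\{x\}$. It is \emph{homologically visible} for $\varphi^k$ if the local
Floer homology of $\varphi^k$ at $x$ is non-zero. We reprove the following
result of Ginzburg and G\"urel \cite{GG18}.

\begin{thm}\label{thm:main}
Let $\varphi$ be a Hamiltonian diffeomorphism of $\CP^d$. Suppose that a fixed
point $x$ of $\varphi$ is isolated as an invariant set and is homologically
visible for $\varphi^k$ for all $k\geq 1$. Then $\varphi$ has infinitely many
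periodic points.
\end{thm}

Hyperbolic fixed points satisfy both hypotheses. The fixed points of a
pseudo-rotation are known to satisfy the second one, by
Lyusternik--Schnirelmann theory (see \cite{GG18,All}). This gives the two usual
consequences. The first goes back to \cite{GG14}, and the second to Le~Calvez
and Yoccoz \cite{LCY97} when $d=1$.

\begin{cor}
A Hamiltonian diffeomorphism of $\CP^d$ with finitely many periodic points has
no hyperbolic fixed point.
\end{cor}

\begin{cor}
Any neighborhood of a fixed point of a pseudo-rotation of $\CP^d$ contains
another full orbit.
\end{cor}

The proof in \cite{GG18} is Floer-theoretic, and Allais \cite{All} carried it
over to generating functions. Both proofs have four ingredients:
\begin{enumerate}[(1)]
\item an iterate for which all actions are almost integers;
\item a lower bound, uniform in the iterate, on the energy needed to move away
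from $x$ (the crossing energy theorem; see \cite{CGGM} for a recent account);
\item iteration inequalities for the Maslov index, combined with the augmented
action, to control the differentials that could cancel $x$;
\item a relation in quantum homology which links two cappings of $x$. In
\cite{All} it is recovered from the cohomology of projective joins, and
exploited by an induction over flow-outs and a min-max argument.
\end{enumerate}

We keep (1) and (2) and dispense with (3) and (4). Take a $2$-homogeneous
generating function $F(q,\xi)$ of a lift of $\varphi^k$ to $\C^{d+1}$, and let
$f$ be its restriction to $E=\{|q|=1\}$. Rescaling $\xi$ shows that the pair
$(E,\{f\leq-1\})$ is a product with the sphere $\Sph$. Hence the fundamental
class $\theta$ of the sphere acts on the cohomology of this pair with kernel
equal to image. On the other hand, (1) and (2) make the local cohomology of $x$
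a direct summand, and $\theta$ kills this summand because it lives near a
circle. So the summand is zero.

The homogeneous lift and its generating functions come from
\cite{For85,Giv90,The98}. The formula for $F$ is Allais's version \cite{All} of
Chaperon's broken trajectories \cite{Cha84}. Ingredients (1) and (2) are due to
Ginzburg and G\"urel, and the idea of proving (2) by compactness of
pseudo-orbits is taken from \cite{All}. The continuation and splitting
arguments are of a kind familiar from Conley index theory and its module
structure \cite{Con78,Flo87}. What is new, as far as we know, is the use of the
constraint $|q|=1$ and of the class $\theta$ in place of (3) and (4). The same
constraint also shortens (2), once gradients are measured in the $\ell^1$-norm.
The proof of Theorem~\ref{thm:main} quotes no result of \cite{GG14,GG18,All}.

\subsection*{Organization of the paper}
Section~\ref{se:gf} defines $f$ and establishes the product structure.
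Section~\ref{se:proof} deduces Theorem~\ref{thm:main} from the crossing
estimate, which is proved in Section~\ref{se:crossing}.
Section~\ref{se:floer} only translates between two definitions of visibility,
by local Floer homology and by generating functions. The paper \cite{All} works
with the latter and merely indicates the comparison; we derive it from standard
properties of the two local theories.

\section{Generating functions}\label{se:gf}

We write $V=\C^{d+1}$, and $\la\cdot,\cdot\ra$ for the real inner product.
Cohomology is singular, with coefficients in $\Z$ or in a field, the same as
for local Floer homology. The map $\varphi$ and the point $x$ are those of
Theorem~\ref{thm:main}, and $X\in\Sph$ is a lift of $x$.

\subsection{Broken trajectories}

Let $(h_t)$ be a Hamiltonian generating $\varphi$, and let $(\Phi_t)$ be the
Hamiltonian flow of $|z|^2h_t([z])$ on $V\setminus0$, extended by
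$\Phi_t(0)=0$. It preserves the norm and commutes with complex scalars, and
$\Phi:=\Phi_1$ covers $\varphi$. Adding a constant to $h_t$, we arrange that
$\Phi(X)=X$.

Fix an even $n$ so large that the maps
$\sigma_j:=\Phi_{j/n}\circ\Phi_{(j-1)/n}^{-1}$, $1\leq j\leq n$, differ from
the identity by $\frac12$-Lipschitz maps. Extend $(\sigma_j)$ to an
$n$-periodic sequence indexed by $\Z$. Let $(X_j)_{j\in\Z}$ be the $n$-periodic
sequence given by $X_1=X$ and $X_{j+1}=\sigma_jX_j$.

If $\sigma$ is one of the $\sigma_j$ or the identity, then
$z\mapsto w=\frac12(z+\sigma z)$ is a bi-Lipschitz homeomorphism of $V$ and a
diffeomorphism away from $0$. The $1$-form $\la i(z-\sigma z),\ud w\ra$ is
closed because $\sigma$ is symplectic, and it is $2$-homogeneous. By Cartan's
formula, the function $g_\sigma(w):=\frac12\la i(z-\sigma z),w\ra$ satisfies
\[
\nabla g_\sigma(w)=i(z-\sigma z).
\]

Given $k\geq1$, put $N=kn$ and
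$(\tau_0,\tau_1,\dots,\tau_N)=(\id,\sigma_1,\dots,\sigma_N)$. With indices in
$\Z/(N+1)\Z$, define
\[
F(v)=\sum_{j=0}^N\left[g_{\tau_j}\Big(\frac{v_j+v_{j+1}}2\Big)
+\frac12\la v_j,iv_{j+1}\ra\right],\qquad v=(v_0,\dots,v_N)\in V^{N+1}.
\]
This function has a Lipschitz gradient, and $F(\mu v)=|\mu|^2F(v)$ for
$\mu\in\C$. We also write $v=(q,\xi)$ with $q=v_0$. The components of the
gradient are denoted by $\nabla_jF$, and $\|u\|_1:=\sum_j|u_j|$ for
$u\in V^{N+1}$.

\begin{lem}[compare {\cite[\S5.1]{All}}]\label{lem:gf}
For $v\in V^{N+1}$, define $z_j$ by $z_j+\tau_jz_j=v_j+v_{j+1}$. Then
\begin{equation}\label{eq:grad}
\nabla_jF(v)=i(z_j-\tau_{j-1}z_{j-1})
\quad\text{and}\quad
|z_j-v_j|\leq\tfrac12\|\nabla F(v)\|_1 .
\end{equation}
If $\nabla_\xi F(v)=0$, then $z:=z_0$ satisfies
\begin{equation}\label{eq:gen}
q=\tfrac12(z+\Phi^kz),\qquad \nabla_0F(v)=i(z-\Phi^kz).
\end{equation}
In this case $z$ determines $v$, and $v=0$ if $z=0$.
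\end{lem}

\begin{proof}
With $w_j=\frac12(v_j+v_{j+1})=\frac12(z_j+\tau_jz_j)$, we have
\[
\nabla_jF=\tfrac i2(z_{j-1}-\tau_{j-1}z_{j-1})+\tfrac i2(z_j-\tau_jz_j)
+i(w_j-w_{j-1})=i(z_j-\tau_{j-1}z_{j-1}).
\]
In terms of $e_j:=z_j-v_j=v_{j+1}-\tau_jz_j$, this reads
$\nabla_jF=i(e_{j-1}+e_j)$. Since $N$ is even,
$2e_j=\sum_{l=0}^N(-1)^l(e_{j+l}+e_{j+l+1})$, which gives the inequality.

If $\nabla_\xi F=0$, then $z_j=\tau_{j-1}z_{j-1}$ and $e_j=(-1)^je_0$ for
$1\leq j\leq N$. Hence $z=q+e_0$ and $\Phi^kz=\tau_Nz_N=q-e_0$. This gives
\eqref{eq:gen} and $v_j=z_j-\frac{(-1)^j}2(z-\Phi^kz)$ for $0\leq j\leq N$.
\end{proof}

\subsection{A variational principle over the sphere}

Set
\[
E:=\Sph\times V^N=\{|q|=1\},\qquad f:=F|_E .
\]
The circle $S^1$ acts freely on $E$ by scalar multiplication and preserves $f$.
For $0<\varepsilon\leq\frac12$, we call $k$ \emph{$\varepsilon$-recurrent} if
$\varphi^k$ has finitely many fixed points and each fixed point $[z]$ satisfies
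$\Phi^kz=e^{2ia}z$ for some $a$ with $|a|<\arctan\varepsilon$.

\begin{lem}\label{lem:crit}
Let $k$ be $\varepsilon$-recurrent. Then the critical set of $f$ consists of
finitely many $S^1$-orbits, on which $|f|<\varepsilon$ and
$\nabla F=(2fq,0)$. Moreover, there are $b,c>0$, depending on $k$, such that
\begin{equation}\label{eq:coercive}
|\nabla_\xi F(q,\xi)|\geq c|\xi|-b\qquad\text{whenever }|q|\leq1 .
\end{equation}
\end{lem}

\begin{proof}
At a critical point $v$ of $f$ we have $\nabla F=(2\lambda q,0)$ with
$\lambda\in\R$, and $\lambda=f(v)$ by Euler's identity. By \eqref{eq:gen},
$z\neq0$ and $i(z-\Phi^kz)=\lambda(z+\Phi^kz)$, that is,
\[
\Phi^kz=\frac{1+i\lambda}{1-i\lambda}\,z=e^{2i\arctan\lambda}z .
\]
So $[z]$ is fixed by $\varphi^k$ and $|\lambda|<\varepsilon$. As $|q|=1$, the
point $[z]$ determines $z$, and hence $v$, up to the action of $S^1$.

If $\nabla_\xi F(0,\xi)=0$, then $\Phi^kz=-z$ by \eqref{eq:gen}. This forces
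$z=0$ and so $\xi=0$. By homogeneity, $|\nabla_\xi F(0,\xi)|\geq c|\xi|$ for
some $c>0$, and \eqref{eq:coercive} follows because $\nabla F$ is Lipschitz.
\end{proof}

\subsection{Cohomology relative to a low sublevel set}

Let $\theta\in H^{2d+1}(E)$ be the pull-back of a generator of
$H^{2d+1}(\Sph)$. It acts by cup product on the cohomology of every pair of
subsets of $E$, and this action commutes with restriction maps.

\begin{prop}\label{prop:exact}
If $k$ is $\varepsilon$-recurrent, then the kernel of $\theta$ acting on
$H^*(E,\{f\leq-1\})$ equals its image.
\end{prop}

\begin{proof}
For $s\in[0,1]$, define $f_s:E\to\R$ by $f_s(q,\xi)=F(sq,\xi)$. If $s>0$, then
$f_s(q,\xi)=s^2f(q,\xi/s)$. The only critical value of $f_0$ is $0$, by Euler's
identity. Thus $\nabla f_s\neq0$ on the closed set
$\{(s,v)\mid f_s(v)\leq-\frac12\}$. By \eqref{eq:coercive} and compactness,
$|\nabla f_s|\geq c'(1+|\xi|)$ on this set for some $c'>0$. We also have
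$|\partial_sf_s|\leq b'(1+|\xi|)$ for some $b'$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\frac34]$ and to
$0$ on $[-\frac12,\infty)$. The $s$-dependent vector field
\[
-\chi(f_s)\,\partial_sf_s\,\frac{\nabla f_s}{|\nabla f_s|^2}
\]
is bounded and locally Lipschitz, so it generates an isotopy of $E$. Along a
trajectory, $f_s(v(s))$ has zero derivative whenever it is below $-\frac34$.
The isotopy therefore carries the pair
\[
(E,\{f_0\leq-1\})=\Sph\times\big(V^N,\{F(0,\cdot)\leq-1\}\big)
\]
onto $(E,\{f\leq-1\})$. By the K\"unneth formula, each class of the product is
uniquely of the form $\alpha+\theta\beta$, with $\alpha$ and $\beta$ coming
from the second factor. Its product with $\theta$ is $\theta\alpha$, which
vanishes exactly when $\alpha=0$.
\end{proof}

\subsection{The critical circle of $x$}

At $v^*:=(X,X_1,\dots,X_N)$ we have $z_j=v^*_j$, so $\nabla F(v^*)=0$ and
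$f(v^*)=0$. Let $K:=S^1v^*$ be the corresponding critical circle, and let
\[
L:=H^*\big(\{f\leq0\},\{f\leq0\}\setminus K\big)
\]
be its local cohomology. Since $d\geq1$, there is a point
$p\in\Sph\setminus S^1X$. By excision, $L$ can be computed inside the
neighborhood $\{q\neq p\}$ of $K$, which is contractible. Hence
\begin{equation}\label{eq:thetaL}
\theta L=0 .
\end{equation}
In terms of generating functions, visibility means that $L\neq0$. The link with
the Floer-theoretic definition is proved in Section~\ref{se:floer}:

\begin{prop}\label{prop:floer}
Suppose that $x$ is an isolated fixed point of $\varphi^k$ and that
$\ud\varphi^k(x)$ has no negative real eigenvalue. If $x$ is homologically
visible for $\varphi^k$, then $L\neq0$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{se:proof}

\subsection{Choice of the iterate}

Let $U$ be a neighborhood of $x$ containing no full orbit of $\varphi$ other
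than $\{x\}$. Fix $r\in(0,\frac13)$ such that $[y]\in U$ for every $y\in V$
with $\dist(y,S^1X)\leq3r$. For $v\in E$, set
\[
\rho(v):=\max_{1\leq j\leq N}\dist(v_j,S^1X_j).
\]
The following crossing estimate is proved in Section~\ref{se:crossing}.

\begin{prop}\label{prop:crossing}
There is $\eta\in(0,1]$, independent of $k$, such that
$\|\nabla f(v)\|_1\geq\eta$ for all $v\in E$ with $r\leq\rho(v)\leq3r$ and
$|f(v)|\leq\eta$.
\end{prop}

Put $\varepsilon:=r\eta/4$, and suppose from now on that $\varphi$ has finitely
many periodic points. Let $m$ be a common period. On the line above each
periodic point, $\Phi^m$ is multiplication by a unit complex number. Consider
these numbers together with the numbers $\lambda/|\lambda|$, where $\lambda$ is
an eigenvalue of $\ud\varphi^m(x)$. By Dirichlet's approximation theorem, their
$l$-th powers are simultaneously as close to $1$ as we wish for a suitable
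$l\geq1$. We can thus fix an $\varepsilon$-recurrent $k=ml$ to which
Proposition~\ref{prop:floer} applies. For this $k$ we have $L\neq0$.

\subsection{A pseudo-gradient flow}

Consider the vector field $Y$ on $E$ with components
\[
Y_j=-\frac{\nabla_jf}{|\nabla_jf|+\kappa},\qquad\kappa:=\frac{\eta}{2(N+1)} .
\]
It is $S^1$-equivariant and locally Lipschitz, and $|Y_j|\leq1$. So its flow is
complete, and $\rho$ varies at speed at most $1$ along flow lines. Since
$t^2/(t+\kappa)\geq t-\kappa$ for $t\geq0$,
\begin{equation}\label{eq:descent}
-\ud f(Y)\geq\|\nabla f\|_1-\eta/2 .
\end{equation}

Outside any neighborhood of the critical set, $-\ud f(Y)$ is bounded below by a
positive constant, by \eqref{eq:coercive} and compactness. Let
$\ell(v)\in[-\infty,\infty)$ be the infimum of $f$ along the forward orbit of
$v$. If $\ell(v)$ is finite, this orbit spends a finite time outside any such
neighborhood. Having bounded speed, it then tends to one of the critical
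circles, and $|\ell(v)|<\varepsilon$. Write
\[
\Gamma:=\{\ell>-\infty\}=\Gamma_0\sqcup\Gamma_1,
\]
where $\Gamma_0$ is the set of points whose forward orbit tends to $K$. Note
that $E\setminus\Gamma=\{\ell\leq-1\}$ and $\Gamma_0\cap\{f\leq0\}=K$.

We need the classical second deformation lemma (see \cite[Ch.~I, \S3]{Chang})
in the following form.

\begin{lem}\label{lem:deformation}
For every $a\in\R$, the set $\{\ell\leq a\}$ is open, and the inclusions
$\{f\leq a\}\subset\{\ell\leq a\}$ and
$\{f\leq a\}\setminus\Gamma_0\subset\{\ell\leq a\}\setminus\Gamma_0$ are weak
homotopy equivalences.
\end{lem}

\begin{proof}
The function $\ell$ is upper semicontinuous and takes finitely many values,
which gives openness. By the homotopy sequence of a circle bundle, it suffices
to prove the rest in $E/S^1$, where the critical points are isolated.

Let $t\in[0,1]$. If $f(v)\leq a$, put $R_t(v)=v$. If $\ell(v)\leq a<f(v)$, let
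$R_t(v)$ be the point of the forward orbit of $v$, limit included, at which $f$
equals $(1-t)f(v)+ta$. Continuity of $R$ is only in question where $R_t(v)$ is
a critical point of value $a$. It holds there because an orbit passing close
enough to such a point cannot leave a prescribed neighborhood of it before $f$
drops below $a$. Thus $R$ is a deformation retraction onto $\{f\leq a\}$, and
it preserves the complement of $\Gamma_0$.
\end{proof}

\subsection{Splitting off the fixed point}

\begin{lem}\label{lem:closed}
The sets $\Gamma_0$ and $\Gamma_1$ are closed in $E$.
\end{lem}

\begin{proof}
First, $K$ is the only critical circle on which $\rho\leq2r$. Indeed, at a
critical point $v$ we have $|z_j-v_j|\leq|f(v)|\leq r$, by \eqref{eq:grad} and
Lemma~\ref{lem:crit}. If $\rho(v)\leq2r$, it follows that
$\varphi^l([z])=[z_{1+ln}]\in U$ for $0\leq l<k$. As $[z]$ is fixed by
$\varphi^k$, its full orbit lies in $U$. So $[z]=x$ and $v\in K$.

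Next, $\rho\neq2r$ on the forward invariant set
$\Gamma':=\Gamma\cap\{f<\varepsilon\}$. Indeed, $|f|<\varepsilon\leq\eta$ on
$\Gamma'$, and a flow line starting at $\rho=2r$ satisfies $r\leq\rho\leq3r$
during a time $r$. By Proposition~\ref{prop:crossing} and \eqref{eq:descent},
$f$ would meanwhile drop by at least $r\eta/2=2\varepsilon$, which is
impossible.

Consequently, a point of $\Gamma'$ lies in $\Gamma_0$ if $\rho<2r$, and in
$\Gamma_1$ if $\rho>2r$. Since $\Gamma'$ is open in $\Gamma$ and every orbit in
$\Gamma$ enters it, both $\Gamma_0$ and $\Gamma_1$ are open in $\Gamma$. Hence
both are closed in $\Gamma$, which is closed in $E$ by
Lemma~\ref{lem:deformation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:deformation} with $a=-1$, and by the Mayer--Vietoris sequence
for the disjoint closed sets $\Gamma_0$ and $\Gamma_1$,
\[
H^*(E,\{f\leq-1\})\simeq H^*(E,E\setminus\Gamma)
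\simeq H^*(E,E\setminus\Gamma_0)\oplus H^*(E,E\setminus\Gamma_1).
\]
By excision and Lemma~\ref{lem:deformation} with $a=0$,
\[
H^*(E,E\setminus\Gamma_0)\simeq
H^*\big(\{\ell\leq0\},\{\ell\leq0\}\setminus\Gamma_0\big)\simeq L .
\]
All these maps are induced by inclusions, so they commute with $\theta$. The
equality of kernel and image in Proposition~\ref{prop:exact} therefore passes
to the summand $L$. By \eqref{eq:thetaL}, the kernel of $\theta$ on $L$ is $L$
and its image is $0$. Hence $L=0$, a contradiction.
\end{proof}

\section{The crossing estimate}\label{se:crossing}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Suppose that some $\eta$ fails. Then there are $k$ and $v\in E$ with
$r\leq\rho(v)\leq3r$, $|f(v)|\leq\eta$ and $\|\nabla f(v)\|_1<\eta$. Write
$\nabla F(v)=\nabla f(v)+(\lambda q,0)$ with $\lambda\in\R$. Euler's identity
gives $2f(v)=\la\nabla f(v),v\ra+\lambda$. Since $|v_j|\leq2$ for all $j$, we
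get $|\lambda|\leq4\eta$ and $\|\nabla F(v)\|_1\leq5\eta$. By \eqref{eq:grad},
\[
\sum_{j=0}^N|z_j-\tau_{j-1}z_{j-1}|\leq5\eta
\qquad\text{and}\qquad|z_j-v_j|\leq3\eta .
\]
The $\tau_j$ preserve the norm and $|v_0|=1$, so every $|z_j|$ is within
$8\eta$ of $1$.

Extend $z_1,\dots,z_N$ to an $N$-periodic sequence $(y_j)_{j\in\Z}$. Recalling
that $\tau_0=\id$, we have for all $j\in\Z$
\[
|y_{j+1}-\sigma_jy_j|\leq5\eta,\qquad\big||y_j|-1\big|\leq8\eta,\qquad
\dist(y_j,S^1X_j)\leq3r+3\eta .
\]
After shifting the sequence by a multiple of $n$, we also have
\[
\max_{1\leq j\leq n}\dist(y_j,S^1X_j)\geq r-3\eta .
\]

These four inequalities do not involve $k$. If every $\eta\in(0,1]$ fails, a
diagonal extraction as $\eta\to0$ yields a sequence satisfying them with
$\eta=0$. Then $\varphi^l([y_1])=[y_{1+ln}]\in U$ for all $l\in\Z$, so
$[y_1]=x$. As $|y_1|=1$, we get $y_1\in S^1X$, and hence $y_j\in S^1X_j$ for
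all $j$. This contradicts the fourth inequality.
\end{proof}

\section{Comparison with local Floer homology}\label{se:floer}

For a germ of a smooth function $g$ at an isolated critical point $p$, write
$\lochom^*(g):=H^*(\{g\leq g(p)\},\{g\leq g(p)\}\setminus p)$. A critical or
fixed point common to a family of germs is \emph{uniformly isolated} if it is
the only one in a neighborhood independent of the parameter. For instance, $p$
is uniformly isolated along the segment from $g$ to $g'$ as soon as
\begin{equation}\label{eq:close}
|\nabla g'-\nabla g|\leq\tfrac12|\nabla g|\quad\text{near }p .
\end{equation}
We use the following standard facts. See \cite[Ch.~I, \S5]{Chang} for the
first, and \cite[\S3]{Gin10} and \cite[\S3]{GG10} for the other two.
\begin{enumerate}[(a)]
\item The group $\lochom^*(g)$ is constant along smooth families with a
uniformly isolated critical point. Adding to $g$ a non-degenerate quadratic
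form in new variables only shifts its grading.
\item Up to a shift of grading, the local Floer homology of an isolated fixed
point depends only on the germ of the map. It is constant along smooth families
of symplectic germs with a uniformly isolated fixed point.
\item For small $t>0$, the local Floer homology at $p$ of the time-$t$ map of
the Hamiltonian $g$ is, up to grading and sign conventions, the local Morse
homology of $g$. In particular, it vanishes if and only if $\lochom^*(g)$ does.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:floer}]
Choose unitary coordinates in which $X=(1,0)\in\C\times\C^d$, and put
$\gamma(\zeta)=(\sqrt{1-|\zeta|^2},\zeta)$ for small $\zeta\in\C^d$. Then
$\zeta\mapsto[\gamma(\zeta)]$ is a Darboux chart centered at $x$. Let $\psi$ be
the germ of $\varphi^k$ in this chart, and $A=\ud\psi(0)$. Since $A+\id$ is
invertible, $\psi$ has a generating function $g$ near $0$:
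\[
\nabla g(w)=i(\zeta-\psi\zeta),\qquad w=\tfrac12(\zeta+\psi\zeta).
\]
Its critical point $0$ is isolated.

\emph{Step 1: $\lochom^*(g)\neq0$.}
The differential of $\frac i2\nabla g$ at $0$ is $(A-\id)(A+\id)^{-1}$. By the
hypothesis on $A$, its real eigenvalues lie in $(-1,1)$. So for $0<t\leq1$, the
function $tg$ generates the symplectic germ
$(\id+\frac{it}2\nabla g)\circ(\id-\frac{it}2\nabla g)^{-1}$, whose fixed
points are the critical points of $g$.

For small $t$, the time-$t$ map of the Hamiltonian vector field $i\nabla g$ has
a generating function $g_t$. Integrating this field along a trajectory gives
$|\nabla g_t-t\nabla g|=O(t^2)|\nabla g|$. Hence $tg$ and $g_t$ satisfy
\eqref{eq:close}. The functions on the segment between them have small
Hessians, so they generate symplectic germs too. We have thus joined $\psi$ to
the time-$t$ map, keeping the fixed point uniformly isolated. The claim follows
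from (b) and (c).

\emph{Step 2: eliminating $\xi$.}
The function $F$ is smooth near $v^*$, and its quadratic part there is given by
the same construction applied to the linear maps $\ud\tau_j(v^*_j)$. By the
computation of Lemma~\ref{lem:gf}, a non-zero vector in the kernel of
$\partial^2_\xi F(v^*)$ would give $z\neq0$ with $\ud\Phi^k(X)z=-z$. This is
impossible, as $\ud\Phi^k(X)$ is the identity on $\C X$ and induces $A$ on
$V/\C X$.

So the equation $\nabla_\xi F=0$ defines a smooth map $\xi(q)$ near $q=X$. Put
$\tilde g(y):=F(\gamma(y),\xi(\gamma(y)))$ for small $y\in\C^d$. By the Morse
lemma with parameters, $F(\gamma(y),\xi)=\tilde g(y)+Q(\xi')$ in suitable
coordinates $(y,\xi')$, with $Q$ a non-degenerate quadratic form. The map
$(\mu,y,\xi)\mapsto\mu\cdot(\gamma(y),\xi)$, $\mu\in S^1$, parametrizes a
neighborhood of $K$ in $E$. Therefore
\[
L\simeq H^*(S^1)\otimes\lochom^*(\tilde g+Q).
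\]

\emph{Step 3: comparing $\tilde g$ with $g$.}
Let $z$ be the point attached by \eqref{eq:gen} to $(q,\xi(q))$, where
$q=\gamma(y)$. Write $z=\alpha\gamma(\zeta)$ and
$\Phi^kz=\beta\gamma(\psi\zeta)$. Here $\alpha,\beta\in\C$ and $\zeta\in\C^d$
are smooth functions of $y$ with $|\alpha|=|\beta|$, and
$(\alpha,\beta,\zeta)=(1,1,0)$ at $y=0$. From $z+\Phi^kz=2q$ we get
\[
\nabla_0F=i(z-\Phi^kz)=2i\,\frac{\alpha-\beta}{\alpha+\beta}\,q
+\frac{2\alpha\beta}{\alpha+\beta}\,i\big(\gamma(\zeta)-\gamma(\psi\zeta)\big).
\]
Since $|\alpha|=|\beta|$, the first term is a real multiple of $q$. It is
normal to the sphere and does not contribute to $\nabla\tilde g$. As
$\ud\gamma(0)=(0,\id)$, the second term gives
\[
\nabla\tilde g(y)=i(\zeta-\psi\zeta)+o(|\zeta-\psi\zeta|)
=\nabla g(w)+o(|\nabla g(w)|)\qquad\text{as }y\to0 .
\]
Finally, $y=\frac12(\alpha\zeta+\beta\psi\zeta)=w+O(|y|^2)$, so $y\mapsto w$ is
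a change of coordinates tangent to the identity. In the coordinate $w$, the
functions $g$ and $\tilde g$ therefore satisfy \eqref{eq:close}. By (a) and
Step~1, $\lochom^*(\tilde g+Q)\neq0$, and so $L\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All}
S.~Allais, \emph{On periodic points of Hamiltonian diffeomorphisms of $\CP^d$
via generating functions}, arXiv:2004.02165.

\bibitem{AllHZ}
S.~Allais, \emph{On the Hofer--Zehnder conjecture on $\CP^d$ via generating
functions}, with an appendix by E.~Shelukhin, arXiv:2010.14172.

\bibitem{Chang}
K.-C.~Chang, \emph{Infinite dimensional Morse theory and multiple solution
problems}, Birkh\"auser, Boston, 1993.

\bibitem{Cha84}
M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les
syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298}
(1984), 293--296.

\bibitem{CGGM}
E.~\c{C}ineli, V.~L.~Ginzburg, B.~Z.~G\"urel and M.~Mazzucchelli, \emph{Topics
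in symplectic dynamics: barcode entropy}, arXiv:2605.25965.

\bibitem{Con78}
C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional
Conference Series in Mathematics, vol.~38, Amer. Math. Soc., 1978.

\bibitem{Flo87}
A.~Floer, \emph{A refinement of the Conley index and an application to the
stability of hyperbolic invariant sets}, Ergodic Theory Dynam. Systems
\textbf{7} (1987), 93--103.

\bibitem{For85}
B.~Fortune, \emph{A symplectic fixed point theorem for $\CP^n$}, Invent. Math.
\textbf{81} (1985), 29--46.

\bibitem{Gin10}
V.~L.~Ginzburg, \emph{The Conley conjecture}, Ann. of Math. (2) \textbf{172}
(2010), 1127--1180.

\bibitem{GG10}
V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Local Floer homology and the action
gap}, J. Symplectic Geom. \textbf{8} (2010), 323--357.

\bibitem{GG14}
V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Hyperbolic fixed points and periodic
orbits of Hamiltonian diffeomorphisms}, Duke Math. J. \textbf{163} (2014),
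565--590.

\bibitem{GG18}
V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Hamiltonian pseudo-rotations of
projective spaces}, Invent. Math. \textbf{214} (2018), 1081--1130.

\bibitem{Giv90}
A.~B.~Givental, \emph{Nonlinear generalization of the Maslov index}, Theory of
singularities and its applications, Adv. Soviet Math., vol.~1, Amer. Math.
Soc., 1990, pp.~71--103.

\bibitem{LCY97}
P.~Le~Calvez and J.-C.~Yoccoz, \emph{Un th\'eor\`eme d'indice pour les
hom\'eomorphismes du plan au voisinage d'un point fixe}, Ann. of Math. (2)
\textbf{146} (1997), 241--293.

\bibitem{She22}
E.~Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. (2)
\textbf{195} (2022), 775--839.

\bibitem{The98}
D.~Th\'eret, \emph{Rotation numbers of Hamiltonian isotopies in complex
projective spaces}, Duke Math. J. \textbf{94} (1998), 13--27.

\end{thebibliography}

\end{document}
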